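\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,euscript,mathrsfs}
\usepackage[a4paper,hmargin=29mm,vmargin=27mm]{geometry}
\usepackage{enumitem,xcolor}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cat}{\EuScript C}
\newcommand{\X}{\mathscr X}
\newcommand{\M}{\mathcal M}
\newcommand{\Malg}{\mathcal M_{\mathrm{alg}}}
\newcommand{\APL}{\mathcal A_{\mathrm{PL}}}
\newcommand{\Real}{\mathcal K}
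\newcommand{\Qind}{\mathcal Q}
\newcommand{\kk}{\underline{k}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fib}{\mathrm f}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Min}{\mathsf{Min}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\title[Minimal DG-models of diagrams]{Minimal DG-models of diagrams of spaces:\protect\\a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Golub has shown that rational homotopy types of diagrams of simply connected spaces, over suitable finite categories, are classified by geometrically minimal models and also by algebraically minimal models. We give a short, elementary proof. Its starting point is that a diagram of differential graded algebras which is free on a graded system in degrees at least two is automatically cofibrant. The algebraically minimal model is then an explicit quotient of the geometric one, and uniqueness of the geometric model follows from the Krull--Schmidt theorem. No model structure on diagrams is used.
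\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The rational homotopy type of a simply connected space $X$ of finite rational type is recorded by its minimal Sullivan model. This is a free differential graded-commutative algebra (DGCA) with decomposable differential, quasi-isomorphic to the algebra $\APL(X)$ of polynomial forms \cite{Sullivan77,BG76,FHT01}. A diagram of spaces $\X:\Cat^{\op}\to\sSet_*$ gives a $\Cat$-diagram of DGCAs, and one wants a minimal model of this diagram as a whole. Its generators will form a representation of $\Cat$. Since representations need not be semisimple, one takes injective generators and allows the differential to have a linear part $d_0$.

Over orbit categories, Triantafillou defined minimality by a decomposability condition \cite{Triantafillou82}. Scull defined it by a tower of elementary extensions and found that the two definitions differ \cite{Scull02}. Injective models over other categories were studied by Golasi\'nski \cite{Golasinski97}. Golub \cite{Golub26} has recently developed both notions over finite categories in which endomorphisms are invertible and tensor products of injective representations are injective. In his terminology, a \emph{geometrically minimal} diagram is built by attaching one minimal injective resolution in each degree. An \emph{algebraically minimal} diagram is a cofibrant free diagram on injective generators in which $d_0$ kills the socle.

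We reprove the main result of \cite{Golub26}, namely Theorems~4.2, 4.5, 5.3 and~5.4, Lemma~5.5 and Corollary~5.6 there. It consists of four assertions.
\begin{enumerate}
\item Each cohomologically simply connected DGCA diagram of finite type has a minimal model of each kind (Theorems~\ref{thm:geometric-existence} and~\ref{thm:algebraic-existence}).
\item The algebraic model is a tensor factor and a deformation retract of the geometric one, and the other factor is free on a contractible complex of injectives (Theorem~\ref{thm:algebraic-existence}).
\item Quasi-isomorphisms are isomorphisms in the algebraic class, and are homotopic to isomorphisms in the geometric class. Both models are therefore unique (Theorems~\ref{thm:algebraic-rigidity} and~\ref{thm:geometric-rigidity}, Corollary~\ref{cor:uniqueness}).
\item Either class, with homotopy classes of maps, is anti-equivalent to the rational homotopy category of diagrams (Corollary~\ref{cor:classification}).
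\end{enumerate}

The proof in \cite{Golub26}, the only one we know of, has two delicate steps. Contractible generators are split off by conjugating the differential with an infinite sequence of exponentials, found by solving equations in complexes of derivations \cite[Lemma~5.2]{Golub26}. Geometric rigidity is proved by deforming a map, through a compatible tower of homotopies, until it preserves the Postnikov filtrations \cite[Lemma~4.4]{Golub26}; this follows Scull. We need neither step.

The first is avoided by observing that \emph{a diagram which is free on a graded system in degrees at least two is cofibrant, whatever its differential} (Proposition~\ref{prop:cofibrant}). Cofibrancy is a separate axiom in \cite[Definition~5.1]{Golub26}, and there it is deduced from the tensor decomposition. Knowing it in advance lets us argue in the other direction. For a suitable subsystem $U$ of the generators of $\M$, we put
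\[
 \Malg=\M/(U,dU).
\]
This quotient is free, hence cofibrant, so the projection onto it has a section. The section gives the tensor decomposition. The second step is avoided by treating algebraic rigidity first. Two quasi-isomorphic geometric models have isomorphic generators and isomorphic algebraically minimal factors. By the Krull--Schmidt theorem their contractible factors are isomorphic too.

The preliminaries also become shorter. We use no model structure on diagrams, no derived category, and no description of the injective representations. In particular, endomorphisms in $\Cat$ need not be invertible. Beyond textbook algebra, the only result quoted is the Sullivan--de Rham theorem for a single space, which is needed in~(iv).

Several ingredients are old. Dividing by $(U,dU)$ is the classical way to split a single Sullivan algebra; see \cite[Section~2]{Sullivan77} and \cite[Theorem~14.9]{FHT01}. For a single algebra with decomposable differential, Proposition~\ref{prop:cofibrant} is familiar \cite[Section~12]{FHT01}. Geometric existence is Sullivan's induction as adapted in \cite{Scull02,Golub26}, and algebraic rigidity is essentially Golub's argument. We include their proofs, so that nothing from \cite{Golub26} is assumed. The further results of that paper, on comparing the two models and on H-diagrams, are not treated here.

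\section{Representations of finite categories}\label{sec:linear}
\subsection{Conventions}
Let $k$ be a field of characteristic zero and $\Cat$ a category with finitely many morphisms. A \emph{system} is a functor $\Cat\to\Vect_k$, that is, a left module over the finite-dimensional category algebra $k\Cat$. All maps, sections and homotopies below are natural in $\Cat$. Differentials raise degree by one. Throughout we assume the \emph{$\otimes$-condition}: injective systems are closed under objectwise tensor products.

The \emph{socle} $\Soc F$ is the largest semisimple subsystem of $F$; it is an additive functor of $F$. We use the following standard facts about modules over a finite-dimensional algebra \cite{AF92,ARS95}. A nonzero system has nonzero socle, so a map which is monic on the socle is monic. Each system $F$ has an injective envelope, which has the same socle and is finite-dimensional if $F$ is. Iterated envelopes give the minimal injective resolution of $F$, unique up to isomorphism. Direct sums of injectives are injective. Finally, by the Krull--Schmidt theorem, $E\oplus F\cong E\oplus F'$ implies $F\cong F'$ for finite-dimensional systems.

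\subsection{Complexes of injectives}
For a graded system $U$, let $DU=U\oplus dU$ be the contractible complex in which $d$ maps $U$ isomorphically onto a shifted copy of itself. A graded map from $U$ to a complex extends uniquely to a cochain map on $DU$.

\begin{definition}
A complex $V$ of injective systems is \emph{minimal} if $d(\Soc V)=0$.
\end{definition}

The next lemma is well known; compare \cite[Appendix~B]{Krause05} and \cite[Section~2.3]{Golub26}.

\begin{lemma}\label{lem:linear}
Let $V$ be a bounded-below complex of injective systems.
\begin{enumerate}
\item If $H^jV=0$ for $j<n$, then the projection $Z^nV\to H^nV$ from the cocycles has a section. If $V$ is acyclic, it is contractible.
\item There is a degreewise injective graded subsystem $U\subset V$ such that $DU\to V$ is monic and $V/DU$ is a minimal complex of injectives.
\item A chain homotopy equivalence $f:V\to V'$ of minimal complexes is an isomorphism.
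\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $B^j$ for the coboundaries. For $j<n$ the sequence
\[
 0\longrightarrow B^j\longrightarrow V^j\longrightarrow B^{j+1}\longrightarrow0
\]
is exact. If $B^j$ is injective, the sequence splits and $B^{j+1}$ is injective. By induction all these sequences split and $B^n$ is injective. Both assertions follow.

(ii) Choose a graded complement $S$ to the cocycles in the semisimple complex $\Soc V$, and let $U\subset V$ be an injective envelope of $S$. The map $DU\to V$ is monic on its socle $S\oplus dS$, hence monic. It splits in each degree because $DU$ is degreewise injective. So $V/DU$ is a complex of injectives with socle $(\Soc V)/(S\oplus dS)$. The differential vanishes on this socle, since $d(\Soc V)=dS$.

(iii) The map $\Soc f$ is a chain homotopy equivalence of complexes with zero differential, hence an isomorphism. Thus $f$ is monic and splits in each degree. A complement to its image has zero socle, and so is zero.
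\end{proof}

\section{Homotopy theory and free diagrams}\label{sec:homotopy}
\subsection{Homotopies and lifting}
A \emph{diagram} $A$ is a functor from $\Cat$ to augmented DGCAs over $k$. We write $A=\kk\oplus A_+$, where $\kk$ is the constant system and $A_+$ the augmentation ideal. The complex of \emph{indecomposables} is $\Qind A=A_+/(A_+)^2$, with differential $d_0$. The free graded-commutative algebra functor $\Sym$ commutes with cohomology, by the K\"unneth formula and averaging over symmetric groups.

\begin{definition}
A \emph{trivial fibration} is a surjection of diagrams whose kernel is a contractible complex of injective systems. A diagram $\M$ is \emph{cofibrant} if each map $\M\to B$ lifts through each trivial fibration $A\to B$. A nonnegatively graded diagram $A$ is \emph{fibrant} if $A_+$ is degreewise injective.
\end{definition}
These are the notions of \cite[Proposition~3.1]{Golub26}, because a complex is acyclic and K-injective exactly when it is contractible. We apply the word fibrant only to nonnegatively graded diagrams. Lemma~\ref{lem:linear}(i), applied to the kernel, gives the following test.
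\begin{equation}\label{eq:test}
\parbox{0.82\textwidth}{\itshape A quasi-isomorphism of fibrant diagrams which has a section as a map of graded systems is a trivial fibration.}
\end{equation}

Let $\Omega=k[t,dt]$ with $|t|=0$, and let $\Omega_0$ be the kernel of evaluation at $t=0$; it is a contractible complex. Put $PA=\kk\oplus(A_+\otimes\Omega)$. A \emph{homotopy} $f\simeq g$ between maps $\M\to A$ is a map $H:\M\to PA$ with $\ev_0H=f$ and $\ev_1H=g$. It induces cochain maps $\M_+\to A_+\otimes\Omega$ and $\Qind\M\to\Qind A\otimes\Omega$. The two evaluations $\Omega\to k$ are chain homotopic by integration. Hence $f$ and $g$ agree on cohomology, and $\Qind f$ is chain homotopic to $\Qind g$. Homotopy is clearly preserved by composition on either side.

The following is the usual path-object argument \cite{Brown73}.

\begin{lemma}[Lifting]\label{lem:lifting}
Let $\M$ be cofibrant and let $A,B$ be fibrant.
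\begin{enumerate}
\item Homotopy is an equivalence relation on maps $\M\to A$. We write $[\M,A]$ for the set of classes.
\item A quasi-isomorphism $w:A\to B$ induces a bijection $[\M,A]\to[\M,B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only transitivity needs proof. Two homotopies starting at the same map define $\M\to PA\times_APA$. Regard $PPA$ as forms in two variables $s,t$. Restriction to the two axes is a trivial fibration $PPA\to PA\times_APA$, with kernel $A_+\otimes\Omega_0\otimes\Omega_0$. Lift through it and restrict to the line $s+t=1$.

(ii) Suppose first that $w$ is a trivial fibration with kernel $N$. Maps then lift by definition. Homotopies lift with prescribed ends, because the map
\[
 (\ev_0,Pw,\ev_1):PA\longrightarrow A\times_BPB\times_BA
\]
is surjective with kernel $N\otimes(\ker\ev_0\cap\ker\ev_1)$, and so is a trivial fibration.

In general let $E=\{(a,\beta)\in A\times_{\kk}PB\mid wa=\ev_0\beta\}$. The projection $\pi:E\to A$ is a trivial fibration with kernel $B_+\otimes\Omega_0$, and $E$ is fibrant. The map $e(a,\beta)=\ev_1\beta$ is homotopic to $w\pi$, hence is a quasi-isomorphism. It has a graded section, given on $B_+$ by $b\mapsto(0,b\otimes t)$, so it is a trivial fibration by \eqref{eq:test}. Thus $\pi_*$ and $e_*=w_*\pi_*$ are bijective, and so is $w_*$.
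\end{proof}

As in \cite[Lemma~3.2]{Golub26}, a diagram is made fibrant by adjoining contractible generators.

\begin{lemma}\label{lem:replacement}
For nonnegatively graded diagrams there is a functor $A\mapsto A^{\fib}$ with fibrant values and a natural quasi-isomorphism $\eta_A:A\to A^{\fib}$.
\end{lemma}
\begin{proof}
A system $F$ embeds naturally in the injective system $JF=\Hom_k(k\Cat,F)$. Apply $J$ in each degree and put
\[
 A'=A\otimes_{\Sym D(A_+)}\Sym D(JA_+).
\]
At an object $c$ this is $A(c)\otimes\Sym DY$, where $Y$ is a graded complement to $A_+(c)$ in $(JA_+)(c)$. So $A\to A'$ is a monic quasi-isomorphism, and the graded map $A_+\to A'_+$ factors through $JA_+$. Let $A^{\fib}$ be the union of $A\subset A'\subset A''\subset\cdots$. A map from a left ideal of $k\Cat$ to $(A^{\fib}_+)^n$ lands in some stage, hence factors through an injective and extends to $k\Cat$. By Baer's criterion $A^{\fib}$ is fibrant.
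\end{proof}

\subsection{Cofibrancy of free diagrams}
\begin{proposition}[Automatic cofibrancy]\label{prop:cofibrant}
Let $\M$ be a diagram which, as a diagram of graded algebras, is $\Sym V$ for a graded system $V$ in degrees at least two. Then $\M$ is cofibrant.
\end{proposition}
\begin{proof}
Let $p:A\to B$ be a trivial fibration with kernel $N$, choose $h$ with $dh+hd=\id_N$, and let $f:\M\to B$ be given. Since $N$ is degreewise injective, $f|_V$ lifts to $A_+$. This gives a map of graded algebras $g:\M\to A$ with $pg=f$. Its defect $\varepsilon=dg-gd$ takes values in $N$ and satisfies
\[
 \varepsilon d=-d\varepsilon,\qquad
 \varepsilon(xy)=\varepsilon(x)g(y)+(-1)^{|x|}g(x)\varepsilon(y).
\]
Suppose that $\varepsilon$ vanishes on $V^{<n}$, as it does for $n=2$. Define a new map of graded algebras $g'$, again lifting $f$, by the formula
\begin{equation}\label{eq:correction}
 g'=g-h\varepsilon
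\end{equation}
on $V$. On the subalgebra $\Sym V^{<n}$ we have $\varepsilon=0$ and $g'=g$, so \eqref{eq:correction} holds there as well. Now let $v\in V^{\leq n}$. Since all generators have degree at least two, $dv$ lies in $V+\Sym V^{<n}$. Hence \eqref{eq:correction} applies to both $v$ and $dv$, and
\[
 (dg'-g'd)v=\varepsilon v-dh\varepsilon v+h\varepsilon dv
 =\varepsilon v-(dh+hd)\varepsilon v=0.
\]
Thus the defect of $g'$ vanishes on $V^{\leq n}$, while $g'=g$ on $V^{<n}$. Repeating the correction gives a sequence of lifts which is eventually constant in each degree. Its limit commutes with $d$.
\end{proof}

\begin{definition}
A diagram is \emph{admissible} if, as a diagram of graded algebras, it is isomorphic to $\Sym V$, where $V=\bigoplus_{n\geq2}V^n$ and each $V^n$ is a finite-dimensional injective system.
\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible diagrams are cofibrant, fibrant and degreewise finite-dimensional. Let $f:\M\to\M'$ be a map between two of them.
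\begin{enumerate}
\item If $\Qind f$ is an isomorphism, or a quasi-isomorphism, then so is $f$.
\item If $f$ is a quasi-isomorphism, then $f$ is a homotopy equivalence and $\Qind f$ is a chain homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Cofibrancy is Proposition~\ref{prop:cofibrant}. By averaging, each positive-degree component of $\Sym V$ is a summand of a finite sum of tensor products of the $V^n$. It is therefore finite-dimensional, and it is injective by the $\otimes$-condition.

For (i), filter by powers of the augmentation ideal. The filtrations are finite in each degree, and the associated graded map of $f$ is $\Sym(\Qind f)$.

For (ii), Lemma~\ref{lem:lifting} gives $g$ with $fg\simeq\id$. Then $fgf\simeq f$, so $gf\simeq\id$ by the same lemma. Finally, $\Qind$ takes homotopic maps to chain homotopic maps.
\end{proof}

\subsection{From algebras to spaces}
Let $\Alg_k$ be the category of nonnegatively graded augmented DGCAs with $H^0=k$, $H^1=0$ and each $H^n$ finite-dimensional. Its weak equivalences are the quasi-isomorphisms. The objects of $\Alg_k^{\Cat}$ are the \emph{cohomologically simply connected diagrams of finite type}. Let $\Spc$ be the category of pointed simply connected simplicial sets of finite rational type. Its weak equivalences are the rational cohomology isomorphisms. For a category of diagrams, $\Ho$ denotes the localization at objectwise weak equivalences.

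We quote the following classical facts about single spaces and algebras \cite[Sections~2, 4 and 8--10]{BG76}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Polynomial forms compute rational cohomology, naturally in the space. There is a realization functor $\Real$, with natural bijections $\Hom(X,\Real B)\cong\Hom(B,\APL X)$ between pointed maps and augmented maps.
\item Each $B\in\Alg_{\Q}$ receives a quasi-isomorphism $LB\to B$ from an algebra in $\Alg_{\Q}$ which is cofibrant in the sense of \cite{BG76}. The small object argument makes this functorial.
\item If $B\in\Alg_{\Q}$ is cofibrant in that sense, then $\Real B$ is a rational space in $\Spc$, the unit $B\to\APL\Real B$ is a quasi-isomorphism, and $\pi_n\Real B$ is naturally dual to $H^n\Qind B$ for $n\geq2$.
\end{enumerate}
The passage to diagrams is made with model structures in \cite{MS26} and \cite[Lemma~3.3]{Golub26}. For our purpose naturality is enough.

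\begin{lemma}\label{lem:sullivan}
The functor $\APL$ induces an equivalence $\Ho(\Spc^{\Cat^{\op}})\simeq\Ho(\Alg_{\Q}^{\Cat})^{\op}$.
\end{lemma}
\begin{proof}
There are natural quasi-isomorphisms $B\leftarrow LB\to\APL\Real LB$. In particular $\Real L$, like $\APL$, preserves weak equivalences. The quasi-isomorphism $L\APL X\to\APL X$ is adjoint to a natural map $u:X\to\Real L\APL X$, and is the composite of the unit in~(c) with $\APL(u)$. So $u$ is a weak equivalence. Thus $\APL$ and $\Real L$ are mutually inverse up to natural weak equivalences. This remains true when they are applied objectwise to diagrams.
\end{proof}

\section{Geometrically minimal models}\label{sec:geometric}
A \emph{model} of a fibrant diagram $A$ is a quasi-isomorphism $\M\to A$. For a general $A$ it is a pair of quasi-isomorphisms $\M\to A'\leftarrow A$ with $A'$ fibrant.

\begin{definition}\label{def:geometric}
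A diagram is \emph{geometrically minimal} if it is the union of subdiagrams $\kk=\M(1)\subset\M(2)\subset\cdots$ of the form
\[
 \M(n)=\M(n-1)\otimes\Sym I_n,\qquad dx=\partial x+a_n(x)\quad(x\in I_n).
\]
Here $(I_n,\partial)$ is a minimal injective resolution of a finite-dimensional system $V_n$, placed in degrees $n,n+1,\ldots$, and $a_n:I_n\to\M(n-1)_+$ is a map of degree one with $da_n+a_n\partial=0$.
\end{definition}
This is \cite[Definition~4.1]{Golub26}, with a sign absorbed into $\partial$. Only finitely many $I_n$ are nonzero in a given degree. Hence $\M$ and all $\M(n)$ are admissible. In particular they are cofibrant, fibrant and degreewise finite-dimensional.

\begin{theorem}[Existence]\label{thm:geometric-existence}
Every $A\in\Alg_k^{\Cat}$ has a geometrically minimal model.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:replacement} we may assume $A$ fibrant. Suppose that $\rho:\M(n-1)\to A$ has been constructed so that its cone
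\[
 K^j=\M(n-1)_+^{j+1}\oplus A_+^j,\qquad d(y,z)=(-dy,\rho y+dz),
\]
has no cohomology in degrees below $n$. For $n=2$ we have $K=A_+$, and this holds by hypothesis.

The system $V_n=H^nK$ is finite-dimensional by the long exact sequence of the cone. Let $I_n$ be its minimal injective resolution, starting in degree $n$. As $K$ is a bounded-below complex of injectives, Lemma~\ref{lem:linear}(i) gives a section $V_n\to Z^nK$. By injectivity of the $K^j$, the section extends to a cochain map $\varphi=(-a_n,b):I_n\to K$. The equation $d\varphi=\varphi\partial$ reads
\[
 da_n+a_n\partial=0,\qquad db=b\partial+\rho a_n.
\]
So $a_n$ defines $\M(n)$, and $x\mapsto b(x)$ extends $\rho$ to a map $\M(n)\to A$.

The cone $K'$ of this extension contains $\Cone(\varphi)$, as the subcomplex spanned by $K$ and the new generators. The quotient $K'/\Cone(\varphi)$ is spanned by products of a new generator with an element of $\M(n)_+$. Such products have degree at least $n+2$ in $\M(n)$, hence at least $n+1$ in $K'$. Moreover, $\Cone(\varphi)$ has no cohomology in degrees $j\leq n$, because $H^j\varphi$ is bijective for $j\leq n$ and $H^{n+1}I_n=0$. Therefore $H^jK'=0$ for $j\leq n$, which completes the induction. On the union of the $\M(n)$ we obtain a map with acyclic cone.
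\end{proof}

\begin{lemma}\label{lem:generators}
If $\M$ is geometrically minimal, then $H^n\Qind\M\cong V_n$ for all $n\geq2$. Consequently the cohomology of $\Qind\M$ determines the graded system $\Qind\M=\bigoplus_nI_n$ up to isomorphism.
\end{lemma}
\begin{proof}
We claim that $\Qind\M(n)$ has cohomology $V_j$ in each degree $2\leq j\leq n$ and no other cohomology. The quotient $\Qind\M(n)/\Qind\M(n-1)=I_n$ has cohomology $V_n$, in degree $n$ only. By induction the connecting map has target $H^{n+1}\Qind\M(n-1)=0$, and the claim follows. Now pass to the union.
\end{proof}

\begin{remark}
Let $k=\Q$. Proposition~\ref{prop:cofibrant} for the one-morphism category shows that the values of $\M$ and $\M(n)$ are cofibrant algebras. By~(c) and the preceding proof, $V_n$ is dual to $\pi_n\Real\M$, and the diagrams $\Real\M(n)$ form the Postnikov tower of $\Real\M$.
\end{remark}

\section{Algebraically minimal models}\label{sec:algebraic}
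\subsection{The minimal quotient}
\begin{definition}\label{def:algebraic}
A diagram $\M$ is \emph{algebraically minimal} if it is admissible and $d_0(\Soc\Qind\M)=0$.
\end{definition}
By Proposition~\ref{prop:cofibrant}, this is equivalent to \cite[Definition~5.1]{Golub26}, which also requires cofibrancy.

\begin{theorem}[Existence and tensor decomposition]\label{thm:algebraic-existence}
Let $\M=\Sym V$ be admissible. There is a degreewise injective graded subsystem $U\subset V$ with the following properties.
\begin{enumerate}
\item The quotient $\Malg=\M/(U,dU)$ is algebraically minimal.
\item The projection $p:\M\to\Malg$ has a section $i$, which extends to an isomorphism of diagrams
\begin{equation}\label{eq:decomposition}
 \Malg\otimes\Sym DU\xrightarrow{\ \cong\ }\M.
\end{equation}
\item There is a homotopy $ip\simeq\id_{\M}$ which is constant on $i(\Malg)$.
\end{enumerate}
In particular, every $A\in\Alg_k^{\Cat}$ has an algebraically minimal model which is a deformation retract of a geometrically minimal model.
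\end{theorem}
\begin{proof}
Identify $V$ with $\Qind\M$, take $U$ from Lemma~\ref{lem:linear}(ii), and let $W=V/DU$ be the resulting minimal complex. The inclusion $U\subset\M_+$ extends to a map of diagrams $j:\Sym DU\to\M$, and $\Qind j$ is the inclusion $DU\to V$.

Together with a graded section $W\to V$, the map $j$ defines a map of graded algebras $\Sym W\otimes\Sym DU\to\M$. It is bijective on indecomposables, so it is an isomorphism by Lemma~\ref{lem:admissible}(i), applied with zero differentials. Hence the quotient of $\M$ by the differential ideal $(U,dU)$ is $\Sym W$ as a graded algebra, and $p$ has a graded section. The complex of indecomposables of the quotient is $W$. This proves~(i).

The surjection $\Qind p$ has acyclic kernel $DU$, so $p$ is a quasi-isomorphism by Lemma~\ref{lem:admissible}(i). It is thus a trivial fibration by \eqref{eq:test}. Its target is cofibrant by Proposition~\ref{prop:cofibrant}, so $p$ has a section $i$ as a map of diagrams. The product of $i$ and $j$ is a map \eqref{eq:decomposition}. It is bijective on indecomposables, since $\Qind i$ is a section of $\Qind p$ and $\Qind j$ is the inclusion of the kernel. Lemma~\ref{lem:admissible}(i) now gives~(ii).

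For (iii), use \eqref{eq:decomposition} to define $H:\M\to P\M$. Let it be the constant homotopy on the first factor, and put $H(u)=u\otimes t$ and $H(du)=d(u\otimes t)$ for $u\in U$. Then $\ev_0H=ip$ and $\ev_1H=\id$.

For the last assertion, take the model of Theorem~\ref{thm:geometric-existence} and compose its model map with $i$.
\end{proof}

\subsection{Rigidity and classification}
\begin{theorem}[Algebraic rigidity]\label{thm:algebraic-rigidity}
If $\M$ and $\M'$ are algebraically minimal, each quasi-isomorphism $f:\M\to\M'$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:admissible}(ii), $\Qind f$ is a chain homotopy equivalence of minimal complexes. It is an isomorphism by Lemma~\ref{lem:linear}(iii), and then so is $f$ by Lemma~\ref{lem:admissible}(i).
\end{proof}

\begin{theorem}[Geometric rigidity]\label{thm:geometric-rigidity}
If $\M$ and $\M'$ are geometrically minimal, each quasi-isomorphism $f:\M\to\M'$ is homotopic to an isomorphism.
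\end{theorem}
\begin{proof}
Decompose both diagrams by Theorem~\ref{thm:algebraic-existence}, using primes for $\M'$. The quasi-isomorphism $\phi=p'fi:\Malg\to\Malg'$ is an isomorphism by Theorem~\ref{thm:algebraic-rigidity}. In particular $W=\Qind\Malg$ is isomorphic to $W'=\Qind\Malg'$.

By Lemma~\ref{lem:admissible}(ii), the complexes $\Qind\M$ and $\Qind\M'$ have isomorphic cohomology. By Lemma~\ref{lem:generators} they are isomorphic as graded systems. In degree $n$ this says
\[
 W^n\oplus U^{n-1}\oplus U^n\cong(W')^n\oplus(U')^{n-1}\oplus(U')^n.
\]
Starting from $U^1=(U')^1=0$, Krull--Schmidt cancellation gives $U^n\cong(U')^n$ for all $n$. Choose a graded isomorphism $\gamma:U\to U'$. Then $g=\phi\otimes\Sym D\gamma$ is an isomorphism $\M\to\M'$ with $gi=i'\phi$, and
\[
 f\simeq(i'p')f(ip)=i'\phi p=gip\simeq g.\qedhere
\]
\end{proof}

\begin{corollary}[Uniqueness]\label{cor:uniqueness}
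Let $\rho:\M\to A$ and $\rho':\M'\to A$ be minimal models of the same kind of a fibrant diagram. There is an isomorphism $g:\M\to\M'$ with $\rho'g\simeq\rho$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:lifting} gives $f$ with $\rho'f\simeq\rho$. This $f$ is a quasi-isomorphism, so the appropriate rigidity theorem applies.
\end{proof}

\begin{corollary}[Classification]\label{cor:classification}
Let $\Min_k$ be the category of either the geometrically or the algebraically minimal diagrams, with homotopy classes of maps. The inclusion induces an equivalence $\Min_k\to\Ho(\Alg_k^{\Cat})$, and each isomorphism in $\Min_k$ is represented by an isomorphism of diagrams. For $k=\Q$ we obtain
\[
 \Min_{\Q}^{\op}\simeq\Ho(\Spc^{\Cat^{\op}}),
\]
and a bijection between isomorphism classes of minimal diagrams of the chosen kind and rational homotopy types of diagrams in $\Spc$.
\end{corollary}
\begin{proof}
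Both evaluations $PB\to B$ are left inverse to the quasi-isomorphism $B\to PB$. Hence homotopic maps agree in the localization, and the inclusion induces a functor $\iota:\Min_k\to\Ho(\Alg_k^{\Cat})$.

For each $A$ choose a model $\rho_A:\M_A\to A^{\fib}$ with $\M_A\in\Min_k$, taking $\rho_A=\eta_A$ when $A\in\Min_k$. By Lemma~\ref{lem:lifting}, a map $f:A\to B$ determines a unique homotopy class $\M_f$ with $\rho_B\M_f\simeq f^{\fib}\rho_A$. Uniqueness makes this a functor. It inverts quasi-isomorphisms by Lemma~\ref{lem:admissible}(ii), so it descends to $F:\Ho(\Alg_k^{\Cat})\to\Min_k$. We have $F\iota=\id$, and the maps $\eta_A^{-1}\rho_A$ form a natural isomorphism $\iota F\cong\id$.

An isomorphism in $\Min_k$ is represented by a quasi-isomorphism, hence by an isomorphism of diagrams according to Theorems~\ref{thm:algebraic-rigidity} and~\ref{thm:geometric-rigidity}. The statements about spaces follow from Lemma~\ref{lem:sullivan}.
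\end{proof}

In particular, minimal models of the same kind formed with different fibrant replacements of $A$ are isomorphic, compatibly with their identifications with $A$ in the homotopy category.

\section{An example over the commutative square}\label{sec:example}
We illustrate the quotient on a nonlinear variant of the example in \cite[Section~6.2]{Golub26}, which goes back to \cite[Section~21]{Scull02}. Let $\Cat$ be the commutative square with arrows $4\to2\to1$ and $4\to3\to1$. A generator \emph{of type $c$} is present at the objects which map to $c$ and is zero at the others. It spans an injective system with socle at $c$.

Take $e_2,x_3$ of type $1$, $y_4$ of type $2$, $z_4$ of type $3$, and $f_3,v_4,w_5$ of type $4$, where subscripts are degrees. Let $e,f,w$ be closed, and put
\[
 dx=y+z,\qquad dy=w,\qquad dz=-w,\qquad dv=w+ef.
\]
The resulting diagram $\M$ is geometrically minimal, with $I_2=\langle e\rangle$, $I_3=\langle f,x,y,z,w\rangle$ and $I_4=\langle v\rangle$. On the socle, the only nonzero value of $d_0$ on these generators is $d_0v=w$. So $U=\langle v\rangle$, and $\Malg$ is obtained by setting $v=0$ and $w=-ef$:
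\[
 \Malg=\Sym(e,f,x,y,z),\qquad dx=y+z,\quad dy=-ef,\quad dz=ef.
\]
The quadratic terms come from the substitution alone. A section $i$ fixes $e,f,x$ and sends $y\mapsto y-v$ and $z\mapsto z+v$.

\end{document}
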